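\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref,mathrsfs}
\usepackage{paralist}
\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[The]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Minimal homoclinic orbits and loops of least action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cannarsa and Cheng on minimal homoclinic orbits to the Aubry set of a Tonelli Lagrangian on $\T^2$. The orbit is a limit of homotopically nontrivial loops of almost least action, each cut at a point supplied by the intermediate value theorem. The argument uses no critical point theory and no nonsmooth analysis, and it works in every dimension.
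\end{abstract}

\maketitle

\section{Introduction}
Homoclinic orbits to the Aubry set have been constructed by several variational methods, all resting on Mather's theory \cite{Mather91,Mather93} or on weak KAM theory \cite{Fathi-book}. One can minimize the action under a homological constraint \cite{Bolotin,Bernard2000}, look for heteroclinic orbits in a finite covering \cite{Fathi98,Contreras-Paternain}, or study the critical points of a barrier function \cite{CCZ,CC}. This paper is concerned with the main theorem obtained by the last method.

Let $L$ be a Tonelli Lagrangian on $\T^n$ and let $c\in\R^n$ be a cohomology class. Write $\tilde{\mathscr{A}}_c$ for the Aubry set and $\mathscr{A}_c$ for its projection to $\T^n$. When $\mathscr{A}_c$ is a single Aubry class, there is only one conjugate pair $(u^-,u^+)$ of weak KAM solutions, up to a constant. Following \cite{CC}, we call a homoclinic orbit \emph{minimal} if some time splits it into a past calibrated by $u^-$ and a future calibrated by $u^+$. The next result is due to Cannarsa and Cheng \cite[Theorems 1.3 and 3.11]{CC}.

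\begin{The}\label{thm:two}
Let $L$ be a Tonelli Lagrangian on $\T^2$ and let $c\in\R^2$ be such that $\mathscr{A}_c$ is a single Aubry class. Assume that $\mathscr{A}_c$ has an open neighborhood $U$ whose complement is non-contractible in $\T^2$. Then there is a minimal homoclinic orbit to $\tilde{\mathscr{A}}_c$ which is disjoint from $\tilde{\mathscr{A}}_c$.
\end{The}

The assumption on $U$ means that the inclusion $\T^2\setminus U\hookrightarrow\T^2$ is not homotopic to a constant. In \cite{CC} the word ``non-contractible'' is left unqualified. It cannot refer to $\T^2\setminus U$ as an abstract space, because the statement would then be false, even for arbitrarily small $U$; see Example~\ref{ex:triangles}.

The proof in \cite{CC} combines the Lasry--Lions regularization of the barrier function $u^--u^+$, Lusternik--Schnirelmann theory, Hofer's mountain-pass theorem, and a study of superdifferentials in the plane. We use none of these, and obtain Theorem~\ref{thm:two} as a special case of the following statement.

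\begin{The}\label{thm:n}
Let $L$ be a Tonelli Lagrangian on $\T^n$ and let $c\in\R^n$ be such that $\mathscr{A}_c$ is a single Aubry class. Let $a\in\mathscr{A}_c$, and assume that $\mathscr{A}_c$ has an open neighborhood $V$ for which $\pi_1(V,a)\to\pi_1(\T^n,a)$ is not onto. Then there is a minimal homoclinic orbit to $\tilde{\mathscr{A}}_c$ which is disjoint from $\tilde{\mathscr{A}}_c$.
\end{The}

Consider the loops at $a$ that cannot be deformed into $V$, and let $m$ be the infimum of their actions. The proof has two steps.
\begin{enumerate}[(1)]
\item Such a loop, of action $m+\varepsilon$, can be cut into two arcs, each of which is within $\varepsilon$ of being calibrated.
\item Along a minimizing sequence of extremal loops, the positions and velocities at the cuts accumulate at the initial condition of the required orbit.
\end{enumerate}

Both steps have antecedents. The existence of homoclinic orbits under topological assumptions of this kind is well known. The idea of minimizing among topologically nontrivial curves comes from Bolotin \cite{Bolotin} and Bernard \cite{Bernard2000}; see also C.-Q.~Cheng \cite[Theorem 2.3]{CCQ}, where the number of orbits is bounded below in terms of relative homology. In the approach of Fathi \cite{Fathi98} and of Contreras and Paternain \cite{Contreras-Paternain}, presented also in \cite[Section 7]{Bernard2008}, one builds a finite covering, determines its Aubry classes, and applies a theorem on connections between classes. These constructions give orbits which minimize in a homology class or in a covering. To reach Theorem~\ref{thm:two} from there, one has still to find a time at which both halves of the orbit are calibrated on the torus itself.

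Step (1) is modeled on the classical fact that a shortest non-contractible loop through a given point consists of two shortest paths. In graph theory the underlying exchange of arcs is known as Thomassen's three-path condition \cite{Thomassen}, and it was adapted to directed graphs by Cabello, Colin de Verdi\`ere and Lazarus \cite{CCL}. Our contribution is to apply this exchange to almost minimizing loops, with Peierls' barrier in place of the distance. One inequality then shows where to center the loops, keeps their limit off the Aubry set, and gives both calibrations. We need no Aubry set or weak KAM solution of a covering, and no information on the topological type of the limit.

Section 2 lists the textbook facts that we use. Section 3 contains the proofs of the two theorems, followed by the example.

\section{Preliminary facts}
The results quoted in this section hold for every Tonelli Lagrangian. They can be found in \cite{Fathi-book,Contreras-Iturriaga,Sorrentino}; for Tonelli's theorem in a homotopy class see also \cite{Mather91}. Curves whose action is taken are absolutely continuous.

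\subsection{Tonelli Lagrangians and extremals}
A \emph{Tonelli Lagrangian} is a $C^2$ function $L(x,v)$ on $T\T^n$ which is uniformly superlinear in $v$ and has positive definite Hessian in $v$. An \emph{extremal} is a $C^2$ solution of its Euler--Lagrange equation. We fix $c\in\R^n$, denote Mather's function by $\alpha$, and define the \emph{action} of $\gamma:[s,t]\to\T^n$ by
$$
A(\gamma)=\int_s^t\big(L(\gamma,\dot\gamma)-\langle c,\dot\gamma\rangle+\alpha(c)\big)\,dr.
$$

\begin{Pro}\label{pro:tonelli}
The following properties hold.
\begin{enumerate}[(a)]
\item The Euler--Lagrange equation defines a complete continuous flow on $T\T^n$. It preserves the energy $\langle\partial_vL,v\rangle-L$, whose sublevel sets are compact.
\item Every curve $[0,T]\to\T^n$ is homotopic, with fixed endpoints, to an extremal on $[0,T]$ of no greater action.
\item A curve of least action among those with the same endpoints and time interval is an extremal.
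\end{enumerate}
\end{Pro}

\subsection{Facts from weak KAM theory}
\emph{Peierls' barrier} is the function
$$
h(x,y)=\liminf_{T\to\infty}\ \inf\{A(\gamma)\ :\ \gamma:[0,T]\to\T^n,\ \gamma(0)=x,\ \gamma(T)=y\}.
$$
It is finite and continuous, it satisfies the triangle inequality, and $h(x,x)\geqslant0$. The \emph{projected Aubry set} is $\mathscr{A}_c=\{x:h(x,x)=0\}$. It is the projection of the \emph{Aubry set} $\tilde{\mathscr{A}}_c\subset T\T^n$, which is nonempty, compact and invariant under the flow. Two points $x,y\in\mathscr{A}_c$ lie in the same \emph{Aubry class} if $h(x,y)+h(y,x)=0$.

A function $u:\T^n\to\R$ is \emph{dominated} if
$$
u(\gamma(t))-u(\gamma(s))\leqslant A(\gamma|_{[s,t]})
$$
for all curves $\gamma$ and all $s\leqslant t$. A curve is \emph{$u$-calibrated} if equality holds on every compact subinterval of its domain. For dominated $u$, equality on an interval implies equality on its subintervals, and calibrated curves are extremals by Proposition~\ref{pro:tonelli}(c).

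\begin{Pro}\label{pro:kam}
Fix $a\in\mathscr{A}_c$ and set $u^-=h(a,\cdot)$, $u^+=-h(\cdot,a)$.
\begin{enumerate}[(a)]
\item The functions $u^-$ and $u^+$ are dominated.
\item Every point is the end of a $u^-$-calibrated curve on $(-\infty,0]$ and the origin of a $u^+$-calibrated curve on $[0,\infty)$.
\item For every $u^-$-calibrated curve $\gamma$ on $(-\infty,0]$, the $\alpha$-limit set of $(\gamma,\dot\gamma)$ lies in $\tilde{\mathscr{A}}_c$. So does the $\omega$-limit set for every $u^+$-calibrated curve on $[0,\infty)$.
\end{enumerate}
\end{Pro}

\subsection{The barrier function}
From now on $\mathscr{A}_c$ is a single Aubry class, and $a$, $u^\pm$ are as in Proposition~\ref{pro:kam}. Note that $u^\pm(a)=0$. By the triangle inequality, a different choice of $a$ adds the same constant to $u^-$ and $u^+$. Mather's \emph{barrier function} is
$$
B(x)=u^-(x)-u^+(x)=h(a,x)+h(x,a).
$$
Since there is only one class and $B(x)\geqslant h(x,x)$, we have
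\begin{equation}\label{eq:zero}
B=0\ \text{ on }\mathscr{A}_c,\qquad B>0\ \text{ on }\T^n\setminus\mathscr{A}_c.
\end{equation}

\begin{defn}
Let $\gamma:\R\to\T^n$ be an extremal. The orbit $(\gamma,\dot\gamma)$ is \emph{homoclinic} to $\tilde{\mathscr{A}}_c$ if its $\alpha$- and $\omega$-limit sets lie in $\tilde{\mathscr{A}}_c$. It is \emph{minimal} if, after a time translation, $\gamma$ is $u^-$-calibrated on $(-\infty,0]$ and $u^+$-calibrated on $[0,\infty)$.
\end{defn}

\section{Homoclinic orbits and loops of least action}

\subsection{Cutting a loop}
Let $V$ be as in Theorem~\ref{thm:n}, and let $\Gamma$ be the image of $\pi_1(V,a)$, a proper subgroup of $\pi_1(\T^n,a)$. Call a loop $\gamma:[0,T]\to\T^n$ based at $a$ \emph{admissible} if $T\geqslant1$ and $[\gamma]\notin\Gamma$, and set
$$
m=\inf\{A(\gamma):\gamma\text{ admissible}\}<\infty.
$$
For an admissible loop $\gamma$ and $t\in[0,T]$, the failure of calibration before and after time $t$ is measured by
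$$
e^-(t)=A(\gamma|_{[0,t]})-u^-(\gamma(t)),\qquad e^+(t)=A(\gamma|_{[t,T]})+u^+(\gamma(t)).
$$
These continuous functions are nonnegative by domination. They satisfy $e^-(0)=e^+(T)=0$ and
\begin{equation}\label{eq:sum}
A(\gamma)=B(\gamma(t))+e^-(t)+e^+(t).
\end{equation}
An admissible loop must leave $V$, so \eqref{eq:sum} and \eqref{eq:zero} give
\begin{equation}\label{eq:positive}
m\geqslant\min_{\T^n\setminus V}B>0.
\end{equation}

\begin{Pro}\label{pro:cut}
For every admissible loop $\gamma$ there is $t\in[0,T]$ such that
$$
e^-(t)=e^+(t)\leqslant A(\gamma)-m.
$$
\end{Pro}

\begin{proof}
The function $e^--e^+$ is nonpositive at $0$ and nonnegative at $T$. Hence $e^-$ and $e^+$ take a common value $e\geqslant0$ at some time $t$. Put $\gamma_1=\gamma|_{[0,t]}$ and $\gamma_2=\gamma|_{[t,T]}$, so that
$$
h(a,\gamma(t))=A(\gamma_1)-e,\qquad h(\gamma(t),a)=A(\gamma_2)-e.
$$
Let $\eta>0$. By the definition of $h$, for $i=1,2$ there is a curve $\sigma_i$ of duration at least $1$, with the same endpoints as $\gamma_i$, such that $A(\sigma_i)\leqslant A(\gamma_i)-e+\eta$. Writing concatenation from left to right, we have in $\pi_1(\T^n,a)$
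$$
[\gamma]=[\gamma_1\sigma_2]\,[\sigma_1\sigma_2]^{-1}\,[\sigma_1\gamma_2].
$$
Since $\Gamma$ is a subgroup and $[\gamma]\notin\Gamma$, one of the loops $\gamma_1\sigma_2$, $\sigma_1\sigma_2$, $\sigma_1\gamma_2$ is admissible. Each of them has action at most $A(\gamma)-e+2\eta$. Thus $m\leqslant A(\gamma)-e+2\eta$, and we let $\eta\to0$.
\end{proof}

\subsection{Homoclinic orbits outside the Aubry set}

\begin{proof}[Proof of Theorem \ref{thm:n}]
Choose admissible loops $\gamma_k:[0,T_k]\to\T^n$ with $A(\gamma_k)=m+\varepsilon_k$, where $\varepsilon_k\leqslant1$ and $\varepsilon_k\to0$. By Proposition~\ref{pro:tonelli}(b) we may take them to be extremals. As $T_k\geqslant1$, the integrand of $A(\gamma_k)$ is at most $m+1$ at some time. Superlinearity bounds the speed at that time, and conservation of energy then bounds it at all times, uniformly in $k$.

Let $e_k^\pm$ be the functions associated with $\gamma_k$, and let $t_k$ be given by Proposition~\ref{pro:cut}, so that $0\leqslant e_k^\pm(t_k)\leqslant\varepsilon_k$. Passing to a subsequence, we have $(\gamma_k(t_k),\dot\gamma_k(t_k))\to(x,v)$. Let $\gamma:\R\to\T^n$ be the extremal with $(\gamma(0),\dot\gamma(0))=(x,v)$. By \eqref{eq:sum} and \eqref{eq:positive},
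$$
B(x)=m>0.
$$
Hence $x\notin\mathscr{A}_c$, and the orbit $(\gamma,\dot\gamma)$ is disjoint from the invariant set $\tilde{\mathscr{A}}_c$.

Since $x\neq a$ and the speeds are bounded, there is $\tau>0$ such that $\tau\leqslant t_k\leqslant T_k-\tau$ for large $k$. By continuity of the flow, $\gamma_k(t_k+\cdot)\to\gamma$ in $C^1([-\tau,\tau])$. Therefore
\begin{align*}
A(\gamma|_{[-\tau,0]})-u^-(x)+u^-(\gamma(-\tau))&=\lim_{k\to\infty}\big(e_k^-(t_k)-e_k^-(t_k-\tau)\big)\leqslant0,\\
A(\gamma|_{[0,\tau]})-u^+(\gamma(\tau))+u^+(x)&=\lim_{k\to\infty}\big(e_k^+(t_k)-e_k^+(t_k+\tau)\big)\leqslant0.
\end{align*}
Domination gives the opposite inequalities. So $\gamma$ is $u^-$-calibrated on $[-\tau,0]$ and $u^+$-calibrated on $[0,\tau]$.

By Proposition~\ref{pro:kam}(b), we can prolong $\gamma|_{[-\tau,0]}$ backward by a $u^-$-calibrated ray ending at $\gamma(-\tau)$. The resulting curve is calibrated, hence an extremal. It agrees with $\gamma$ on $[-\tau,0]$, hence on $(-\infty,0]$. Thus $\gamma$ is $u^-$-calibrated on $(-\infty,0]$, and in the same way it is $u^+$-calibrated on $[0,\infty)$. By Proposition~\ref{pro:kam}(c), both limit sets of $(\gamma,\dot\gamma)$ lie in $\tilde{\mathscr{A}}_c$.
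\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The open set $\T^2\setminus\mathscr{A}_c$ contains a loop $\ell$ whose class $[\ell]\in\Z^2$ is nonzero. Otherwise its inclusion in $\T^2$ would lift to $\R^2$, component by component. It would then be homotopic to a constant, and so would the inclusion of its subset $\T^2\setminus U$.

Let $V$ be the complement of the image of $\ell$, an open neighborhood of $\mathscr{A}_c$. A loop $\sigma$ in $V$ does not meet $\ell$, so the intersection number $\det([\sigma],[\ell])$ vanishes. Hence $\pi_1(V,a)\to\Z^2$ is not onto, and Theorem~\ref{thm:n} applies.
\end{proof}

\begin{Rem}
We did not use the commutativity of $\pi_1(\T^n)$. Theorem~\ref{thm:n} and its proof remain valid on any closed connected manifold, with $\langle c,\cdot\rangle$ replaced by a closed one-form.
\end{Rem}

\subsection{The meaning of non-contractibility}
This subsection is not needed for the proofs above. It explains why contractibility in Theorem~\ref{thm:two} has to be understood inside $\T^2$.

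Suppose that $U$ is connected and that $N=\T^2\setminus U$ is a compact surface with boundary. If $N$ is contractible in $\T^2$, each of its boundary circles bounds a closed disc $D\subset\T^2$. The connected set $U$ misses $\partial D$. It cannot lie in $D$, because $\T^2\setminus D$ contains loops of nonzero class. So $D\subset N$, and $N$ is a disjoint union of discs. For such $U$, then, the two meanings of the word differ only when $N$ consists of two or more discs. In that case there may be no minimal homoclinic orbit outside the Aubry set.

\begin{ex}\label{ex:triangles}
The inradius of an equilateral triangle is one third of its minimal width. By slightly rounding the corners of a small such triangle, we obtain a smoothly bounded convex open set $\Delta$ whose inradius is less than half its minimal width. No disc in $\overline\Delta$ touches $\partial\Delta$ at two antipodal points, since $\Delta$ would then lie in a strip of width equal to the diameter of the disc.

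Let $\Omega\subset\T^2$ be the union of two translates of $\Delta$ with disjoint closures, and let $d(x)=\operatorname{dist}(x,\T^2\setminus\Omega)$. Choose $\delta>0$ so that the signed distance to $\partial\Omega$ is smooth within distance $2\delta$ of $\partial\Omega$. Let $g:\R\to[0,1]$ be a smooth function which vanishes exactly on $(-\infty,0]$ and equals $1$ on $[\delta,\infty)$. Then
$$
L(x,v)=\tfrac12|v|^2+\tfrac12\,g(d(x))^2
$$
is a smooth Tonelli Lagrangian. Take $c=0$. As for every mechanical Lagrangian, $\alpha(0)$ is the maximum of the potential energy, and the Aubry set consists of the equilibria where this maximum is attained. So $\alpha(0)=0$ and $\tilde{\mathscr{A}}_0=(\T^2\setminus\Omega)\times\{0\}$.

Put $w(x)=\int_0^{d(x)}g(s)\,ds$. Along any curve we have, almost everywhere,
\begin{equation}\label{eq:jacobi}
L(\gamma,\dot\gamma)\geqslant g(d(\gamma))\,|\dot\gamma|\geqslant\Big|\frac{d}{dt}w(\gamma)\Big|.
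\end{equation}
Hence $h(a,x)\geqslant w(x)$ for $a\notin\Omega$. Conversely, by moving slowly in $\T^2\setminus\Omega$ we can go from $a$, with arbitrarily small action, to a point of this set nearest to $x$. Following the segment from there to $x$ with speed $g(d)+\varepsilon$ costs at most $w(x)+\varepsilon d(x)$. Since $L$ is even in $v$, we get $h(a,x)=h(x,a)=w(x)$. Thus there is a single Aubry class, $u^-=w$ and $u^+=-w$. The sets $U_r=\{d<r\}$ form a basis of neighborhoods of $\mathscr{A}_0$. For small $r>0$ the space $\T^2\setminus U_r$ consists of two discs, so it is not contractible in itself.

Now let $\gamma$ be an extremal which is $u^-$-calibrated on $(-\infty,0]$ and $u^+$-calibrated on $[0,\infty)$, and put $(x,v)=(\gamma(0),\dot\gamma(0))$. Both inequalities in \eqref{eq:jacobi} are then equalities, and the first gives $|v|=g(d(x))$. Suppose that $x\in\Omega$, so that $v\neq0$. Near $t=0$, the function $d(\gamma(t))$ increases at rate $|\dot\gamma|$ for $t<0$ and decreases at rate $|\dot\gamma|$ for $t>0$. For small $t$ of either sign, follow $\gamma$ from $x$ to $\gamma(t)$ and then go straight to a nearest point of $\partial\Omega$. This path has length $d(x)$, so it is a segment. Consequently both points $x\pm d(x)v/|v|$ lie on $\partial\Omega$. They are antipodal on the disc of center $x$ and radius $d(x)$, which contradicts the choice of $\Delta$. Therefore $x\notin\Omega$ and $v=0$, and the orbit lies in $\tilde{\mathscr{A}}_0$.
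\end{ex}

\end{document}
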